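\documentclass[11pt]{article}
\usepackage[margin=1in,nohead]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\proofstart}{\noindent{\bf Proof\hspace{2em}}}
\newcommand{\proofend}{\hspace*{\fill}\mbox{$\Box$}\medskip}
\newcommand{\cE}{{\cal E}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\begin{center}
{\Large\bf A short proof of Kannan's Probability inequality with typical moments}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The Hoeffding-Azuma (H-A) inequality gives sub-Gaussian tails for a sum $X=X_1+\cdots+X_n$
under two assumptions: the $X_i$ are bounded, and they are Martingale differences.
Kannan \cite{kannan} relaxed both. In place of the Martingale condition he asks only that certain
correlations be non-positive. In place of boundedness he asks for bounds on conditional moments up to a fixed even order $m$.
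His Main Theorem bounds $EX^m$ in terms of the conditional moments for a ``typical'' past, while
the worst-case moments are discounted by the probability of an atypical past. He applies it
to bin packing, longest increasing subsequences and triangle counts in random graphs.

The proof in \cite{kannan} is long, and its author invites a simplification. It sets up a recursion in two parameters,
the number of summands and the order of the moment. It then expands the recursion into a sum over paths, groups
the paths by type, and reaches the stated form through several rounds of Young's and H\"older's inequalities.

Here we give a proof in which the order of the moment never changes. Adding one more summand
multiplies the larger of $1$ and the $m$th moment by at most $1+w_i$, where $w_i$ is an explicit number.
After a rescaling, the $w_i$ add up to less than $m$, and $1+w\le e^w$ finishes the argument.
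This proves Theorem \ref{one} below in half a page. Both inequalities of \cite{kannan} follow
by substitution: the first with its constant 48 lowered to 16 (Corollary \ref{first}), and the Main Theorem
with its unspecified constant equal to 8 (Theorem \ref{main}). We use nothing beyond the binomial theorem,
convexity and H\"older's inequality. The hypothesis on the typical events has to be read as it is used in \cite{kannan};
Remark \ref{events} explains this and shows why.

The ingredients have precedents. Expanding the $m$th power and dropping the linear term is Kannan's own first step.
Recursions for a single moment, closed by H\"older's inequality, appear in Rio \cite{rio} and in
Merlev\`ede and Peligrad \cite{mp}. Rescaling so that a product of $n$ factors is at most $e^m$ is the idea
of Lata{\l}a's estimate for independent sums \cite{latala}. Our contribution is to combine them so that no counting is left.
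Section \ref{comparisons} has the detailed comparisons.

\section{Theorem 1}

Throughout, $m$ is an even positive integer and {\bf $l$ ranges over $2,4,\ldots,m$}. We write
$$S_0=0,\qquad S_i=X_1+\cdots+X_i,\qquad X=S_n,\qquad \|Z\|_p=(E|Z|^p)^{1/p}.$$
The {\it strong negative correlation} condition of \cite{kannan} is
\begin{equation}\label{snc}
E\big(X_iS_{i-1}^{\,j}\big)\le 0\qquad\text{for $i=1,\ldots,n$ and all odd $j<m$.}
\end{equation}

\begin{theorem}\label{one}
Let $X_1,\ldots,X_n$ be real random variables with finite $m$th moments which satisfy (\ref{snc}). Put
$$v_{i,l}=\big\|E(X_i^l\mid S_{i-1})\big\|_{m/l},\qquad
K=\max_l\left(\frac1m\binom ml\sum_{i=1}^n v_{i,l}\right)^{1/l}.$$
Then $EX^m\le (4K)^m$.
\end{theorem}

\begin{remark}
The statement mentions no typical events. They are accounted for by the norm in $v_{i,l}$, which
allows a conditional moment to be large on a set of small probability. Also, only the case $j=m-1$ of (\ref{snc}) will be used.
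\end{remark}

\proofstart
If $K=0$, then every $EX_i^m=v_{i,m}$ is zero and there is nothing to prove. Multiplying all the $X_i$ by a positive constant
multiplies $K$ by that constant, so we may assume $K=1/2$. Then the numbers $w_i=2\sum_l\binom ml v_{i,l}$ satisfy
\begin{equation}\label{budget}
\sum_{i=1}^n w_i\le 2m\sum_l 2^{-l}\le \frac{2m}{3}.
\end{equation}

For real $a$ and $x$, convexity gives $(a-x)^m\ge a^m-ma^{m-1}x$. Subtract this from the identity
$(a+x)^m+(a-x)^m=2a^m+2\sum_l\binom ml a^{m-l}x^l$ to get
\begin{equation}\label{pointwise}
(a+x)^m\le a^m+ma^{m-1}x+2\sum_l\binom ml a^{m-l}x^l .
\end{equation}

Let $b_i=\max(1,ES_i^m)$. By conditioning on $S_{i-1}$ and applying H\"older's inequality,
$$E\big(S_{i-1}^{m-l}X_i^l\big)=E\Big(S_{i-1}^{m-l}\,E(X_i^l\mid S_{i-1})\Big)
\le v_{i,l}\,\big(ES_{i-1}^m\big)^{1-l/m}\le v_{i,l}\,b_{i-1}.$$
Now put $a=S_{i-1}$, $x=X_i$ in (\ref{pointwise}) and take expectations. The linear term is non-positive by (\ref{snc}),
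so $ES_i^m\le(1+w_i)b_{i-1}$. The right side is at least $1$, so
$$b_i\le (1+w_i)\,b_{i-1}.$$
Since $b_0=1$, this and (\ref{budget}) give $EX^m\le\prod_i(1+w_i)\le e^{2m/3}\le 2^m=(4K)^m$.
\proofend

The first theorem of \cite{kannan} is a special case. We record it now, although the Main Theorem does not depend on it.

\begin{corollary}\label{first}
Suppose (\ref{snc}) holds and $E(X_i^l\mid S_{i-1})\le (n/m)^{(l-2)/2}\,l!$ for all $i$ and $l$. Then
$EX^m\le(16nm)^{m/2}$, and
$$\Pr\big(|X-EX|\ge t\big)\le e^{1-t^2/(128en)}\qquad\text{for } 0\le t\le\sqrt{nm}.$$
\end{corollary}

\proofstart
Since $\binom ml l!\le m^l$, we have $\frac1m\binom ml\sum_iv_{i,l}\le m^l(n/m)^{l/2}=(nm)^{l/2}$.
So $K\le\sqrt{nm}$, which gives the moment bound.

For the tail, let $q$ be the largest even integer not exceeding
$t^2/(64en)$; note that $q\le m$. It suffices to bound the probability by $e^{-q/2}$, and this is trivial if $q=0$.
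If $q\ge2$, the hypotheses remain true with $q$ in place of $m$, so $\|X-EX\|_q\le2\|X\|_q\le8\sqrt{nq}$.
Markov's inequality then gives the bound $(64nq/t^2)^{q/2}\le e^{-q/2}$.
\proofend

\section{Main Probability Inequality}

For each $i$ and $l$ we are given an event $\cE_{i,l}$ (the typical case) and non-negative numbers
$L_{i,l}$ and $M_{i,l}$ (the typical and worst-case bounds) such that
\begin{align}
E(X_i^l\mid S_{i-1},\cE_{i,l})&\le L_{i,l},\label{L}\\
E(X_i^l\mid S_{i-1},\neg\cE_{i,l})&\le M_{i,l}.\label{M}
\end{align}
Here $E(Z\mid S,\cE)\le L$ means that $E(Z\one_{\cE}\mid S)\le L\Pr(\cE\mid S)$ almost surely.
In the notation of \cite{kannan}, set
$$\delta_{i,l}=\Pr(\neg\cE_{i,l}),\qquad L_l=\frac1n\sum_{i=1}^nL_{i,l},\qquad
\hat M_{i,l}=M_{i,l}\,\delta_{i,l}^{2/(m-l+2)}.$$

\begin{theorem}[Kannan's Main Theorem, with $c=8$]\label{main}
If real random variables $X_1,\ldots,X_n$ satisfy (\ref{snc}), (\ref{L}) and (\ref{M}), then
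$$EX^m\le(8m)^m\left(\sum_{k=1}^{m/2}\frac1{k^2}\left(\frac{nL_{2k}}m\right)^{1/k}\right)^{m/2}
+(8m)^m\sum_{k=1}^{m/2}\frac1{nk^2}\sum_{i=1}^n\big(n\hat M_{i,2k}\big)^{m/2k}.$$
\end{theorem}

\begin{remark}\label{events}
In \cite{kannan} the worst-case bound is displayed as $E(X_i^l\mid S_{i-1})\le M_{i,l}$, and $\cE_{i,l}$ is described as
the event that $S_{i-1}$ takes a typical value. For an event determined by $S_{i-1}$, that bound implies (\ref{M}).
More generally, (\ref{M}) holds whenever $E(X_i^l\mid{\cal F})\le M_{i,l}$ for some $\sigma$-field ${\cal F}$ with respect to which
$S_{i-1}$ and $\cE_{i,l}$ are measurable. This covers events determined by the whole past when the worst-case bound is conditional
on that past, and it covers arbitrary events when the worst-case bound is absolute. These are the situations in the applications of \cite{kannan}.

The proof in \cite{kannan} also uses (\ref{M}), at the step where it bounds the contribution of $\neg\cE_{i,l}$.
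One cannot have both arbitrary events and only the displayed bound, because the inequality would then be false for every constant $c$.
To see this, take $n=m=2$ and $X_1=0$. Let $X_2$ be $1$ or $-1$ with probability $\delta/2$ each and $0$ otherwise, and let
$\cE_{2,2}=\{X_2=0\}$. We could then take $L_2=M_{1,2}=0$ and $M_{2,2}=\delta$, and the conclusion would read
$\delta\le4c^2\delta^2$ for all $\delta\in(0,1)$.
\end{remark}

\section{Proof of the Main Theorem}

By (\ref{L}) and (\ref{M}), the $X_i$ have finite $m$th moments, so Theorem \ref{one} applies. It remains to bound $K$.

Fix $i$ and $l$, and let $\pi=\Pr(\neg\cE_{i,l}\mid S_{i-1})$. Adding the typical and atypical contributions gives
$E(X_i^l\mid S_{i-1})\le L_{i,l}+M_{i,l}\pi$. Since $0\le\pi\le1$, we have $E\pi^{m/l}\le E\pi=\delta_{i,l}$. Hence
\begin{equation}\label{v}
v_{i,l}\le L_{i,l}+M_{i,l}\,\delta_{i,l}^{\,l/m}\le L_{i,l}+\hat M_{i,l}.
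\end{equation}
The last step uses $l/m\ge2/(m-l+2)$, which is the inequality $(l-2)(m-l)\ge0$.

Let the maximum defining $K$ be attained at $l=2k$, and put $A=nL_{2k}/m$ and $B=\sum_i\hat M_{i,2k}$.
By (\ref{v}), $\frac1m\sum_iv_{i,2k}\le2\max(A,B)$. Using $\binom m{2k}\le(em/2k)^{2k}$ and $2\sqrt2\,e<8$, we get
$4K\le(8m/k)\max(A,B)^{1/2k}$. So Theorem \ref{one} gives
$$EX^m\le(8m)^m\left(\frac{A^{1/k}}{k^2}\right)^{m/2}+(8m)^m\,\frac{B^{m/2k}}{k^m}.$$
Finally, $k^m\ge k^2$, and $B^{m/2k}\le\frac1n\sum_i(n\hat M_{i,2k})^{m/2k}$ by convexity of $x^{m/2k}$.
Thus each of the two terms above is at most the corresponding term of Theorem \ref{main} with only the $k$th summand kept.
\proofend

\section{Questions}

The best constant in Theorem \ref{one} lies between $\sqrt2$ and $4$; the lower bound comes from $m=2$ and independent
centered summands. We do not know its value. Also, in Burkholder's form of Rosenthal's inequality for Martingales \cite{burkholder},
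the conditional variances are added up before a norm is taken. Can $\sum_iv_{i,l}$ likewise be replaced by
$\|\sum_iE(X_i^l\mid S_{i-1})\|_{m/l}$, at the cost of an absolute constant, when only (\ref{snc}) is assumed?

\section{Comparisons with other inequalities}\label{comparisons}

The closest work is of course \cite{kannan}, and we know of no other proof of its Main Theorem.
We take from it the hypotheses, the expansion of $(S_{i-1}+X_i)^m$, the conditioning on $S_{i-1}$, and the use of H\"older's inequality
on the atypical event. The proofs part at the term $ES_{i-1}^{m-l}$. There it is treated as a new unknown, which makes the recursion branch
and leads to the sum over paths. Here it is bounded by $b_{i-1}$, so there is a single sequence to follow.
A smaller difference is in the odd powers of $X_i$. In \cite{kannan} each is interpolated between its even neighbors,
whereas (\ref{pointwise}), a pointwise form of the usual symmetrization, removes them all at once.

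The argument also gives somewhat more than Theorem \ref{main}. By Theorem \ref{one} and (\ref{v}), the sums over $k$ may be replaced by maxima,
the worst-case moments may be divided by $m$ just as the typical ones are, and the exponent of $\delta_{i,l}$ may be raised to $l/m$.

Rio \cite{rio} and Merlev\`ede and Peligrad \cite{mp} prove moment inequalities for dependent sums in terms of norms of
conditional expectations, such as the $L^{p/2}$ norm of a conditional second moment. Our $v_{i,l}$ are quantities of this kind,
and our use of H\"older's inequality is the same as theirs. The Rosenthal type inequalities of \cite{mp} are for stationary sequences,
are proved by dyadic induction, and have unspecified constants depending on the order of the moment.
In Theorem \ref{main} the dependence on $m$ is essential, since it is what produces sub-Gaussian tails.

For independent symmetric $X_i$, Lata{\l}a \cite{latala} (see also \cite{hms}) showed that $\|X\|_m$ is within absolute constant factors of
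$$\inf\Big\{\lambda>0:\ \prod_iE(1+X_i/\lambda)^m\le e^m\Big\}.$$
For such variables $E(1+X_i)^m=1+w_i/2$, so the product in our proof is his, apart from the factor $2$ in $w_i$.
Theorem \ref{one} may therefore be seen as carrying his upper bound, for even $m$, over to Kannan's dependent setting.
The recursion for $b_i$ takes the place of independence, and his theorem is not used.

\end{document}
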